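# A short proof of depth-aspect subconvexity for U(n+1) × U(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marshall proved a subconvex bound in the depth aspect for $L$-functions on $\mathrm U(n+1)\times \mathrm U(n)$ by bounding a Gan–Gross–Prasad period. We give a short elementary proof of his period bound and deduce his subconvex bound. The new ingredient is an amplifier built from one Hecke operator minus its restriction to the subgroup. It removes the need for spherical functions and for any bound towards the Ramanujan conjecture. Our exponent equals Marshall's for $n=1$ and is better for every $n\ge 2$.

## 1. Introduction

### 1.1. Setting

Let $E/F$ be a CM extension, and let $\mathbb A$ be the adeles of $F$. Let $V=V_H\perp Ee$ be a totally positive definite Hermitian space of dimension $n+1\ge2$. Put $G=\mathrm U(V)$ and $H=\mathrm U(V_H)$. The stabilizer of the line $Ee$ is $M=H\times Z$, where $Z$ is the centre of $G$. The adelic quotients $[G]$, $[H]$, $[M]$ are compact.

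Fix a finite set of places $S$ containing the infinite places and those ramified in $E$. Fix a compact open subgroup $K=\prod_vK_v$ of $G(\mathbb A)$, with $K_v=G_v$ at infinity. For $v\notin S$, we take $K_v$ to be the stabilizer of a self-dual lattice that respects the decomposition $V_H\perp Ee$. Put $K_{H,v}=K_v\cap H_v$. If $v\notin S$ splits in $E$, we identify
$$G_v=\mathrm{GL}_{n+1}(F_v),\qquad K_v=\mathrm{GL}_{n+1}(\mathcal O_v),\qquad M_v=\mathrm{GL}_n(F_v)\times \mathrm{GL}_1(F_v),$$
with $H_v$ the upper left block. We then write $e$ for the last standard column vector and $e^*$ for its transpose.

Fix one such place $w$, with integers $\mathcal O$, maximal ideal $\mathfrak p$ and residue field of order $q$. Call the other split places outside $S$ *auxiliary*, and write $q_v$ for their norms. Let $K(l)\subset K_w$ and $K_H(l)\subset K_{H,w}$ be the principal congruence subgroups of level $\mathfrak p^l$, and put $K^w=\prod_{v\ne w}K_v$.

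We consider irreducible automorphic representations $\pi\subset L^2([G])$ and $\pi_H\subset L^2([H])$ satisfying Marshall's conditions:

- **(C1)** For finite $v\neq w$, they have nonzero vectors fixed by $K_v$ and $K_{H,v}$ respectively.
- **(C2)** At $w$, they are the principal series induced from characters $\chi_1,\dots,\chi_{n+1}$ and $\eta_1,\dots,\eta_n$. For some $l\ge1$, these $2n+1$ characters are trivial on $1+\mathfrak p^{2l}$, and the ratio of any two has conductor exactly $\mathfrak p^{2l}$.

Put $Q=q^l$ and $d=\dim\pi_\infty$.

Let $K_{\rm diag}$ be the group of matrices in $K_w$ that are diagonal modulo $\mathfrak p^l$. It has the character $\tilde\chi(k)=\prod_i\chi_i(k_{ii})$, because its diagonal entries multiply modulo $\mathfrak p^{2l}$. Call a nonzero vector $\xi\in\pi_w$ *standard* if $K_{\rm diag}$ acts on it by $\tilde\chi$. A *microlocal lift* is a vector $k\xi$ with $k\in K_w$ and $\xi$ standard. The same definitions apply to $\pi_{H,w}$. Microlocal lifts in $\pi_w$ and $\pi_{H,w}$ are *compatible* if $K_H(l)$ acts on both by the same character. These are the test vectors of [Ma].

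Groups act on functions by right translation, and
$$\mathcal P(\phi,\psi)=\int_{[H]}\phi(x)\overline{\psi(x)}\,dx .$$
We use probability measures on $[H]$, $[M]$, $G_\infty$, $K(1)$, $K_H(1)$ and $1+\mathfrak p$. The Haar measure on $G(\mathbb A)$ gives $K^wK(1)$ volume one. Other choices only change constants. Implied constants may depend on $E/F$, $V$, $V_H$, $S$, $K$ and $w$, but not on $l$, $\pi$ or $\pi_H$.

### 1.2. Results

**Theorem A.** *Assume (C1) and (C2). Let $\phi\in\pi$ and $\psi\in\pi_H$ be factorizable unit vectors, fixed by $K_v$ and $K_{H,v}$ at the finite places $v\ne w$. Suppose that $\phi_w$ and $\psi_w$ are compatible microlocal lifts. Then*
$$|\mathcal P(\phi,\psi)|\ll (dl)^{1/2}\,Q^{\frac n2-\frac1{8n+8}} .$$

For $L$-functions we add Marshall's remaining conditions:

- **(C3)** $\pi_\infty$ and $\pi_{H,\infty}$ lie in fixed finite sets.
- **(C4)** $\pi$ and $\pi_H$ are everywhere tempered, and have weak base changes $\Pi$ and $\Pi_H$ that are Hermitian Arthur parameters in the sense of [BPCZ, §1.1.3].
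- **(C5)** $\operatorname{Hom}_{H_v}(\pi_v,\pi_{H,v})\neq0$ for all $v$.

**Theorem B.** *Assume (C1)–(C5). For each fixed $\delta<\dfrac1{16n(n+1)^2}$,*
$$L(\tfrac12,\Pi\times\Pi_H^\vee)\ll Q^{n(n+1)(1-4\delta)}\ll C(\Pi\times\Pi_H^\vee)^{1/4-\delta}.$$

### 1.3. Earlier work

Under the same hypotheses, Marshall [Ma, Theorems 1.3 and 1.6] proved the period bound $d\,Q^{n/2-\delta}$ for $\delta<1/(4n^2+6n+6)$, and the subconvex bound for
$$\delta<\frac1{4n(n+1)(2n^2+3n+3)}.$$
Since $(2n^2+3n+3)-4(n+1)=(2n+1)(n-1)$, Theorems A and B contain both results, and improve both exponents when $n\geq 2$.

Nelson [Ne] proved an archimedean analogue. Hu and Nelson [HN] allow $w$ to vary and allow more general representations at $w$. In the tempered case they obtain, for $n\geq2$, any $\delta<1/(4n(n+1)(A+1))$, where $A=(2(n+1)^2-n)(n+1)$. We make no claim of uniformity in $w$.

All three proofs use the amplification method of Iwaniec and Sarnak [IS] in a relative trace formula, and all three need a bound towards Ramanujan for $\pi_H$. In [Ne] and [HN] such a bound is a hypothesis. In [Ma] it is deduced from Labesse's base change and Caraiani's temperedness theorem. It is then combined with the Blomer–Maga amplifier and Macdonald's formula for spherical functions to estimate the diagonal term.

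### 1.4. What is new

For each auxiliary place $v$ we define a finite set $\mathcal C_v\subset G_v$, independent of $\pi$ and $\pi_H$. We then prove two inequalities:
$$|\mathcal P(\phi,\psi)|^2\ll\sum_{g\in\mathcal C_v}|\mathcal P(g\phi,\psi)|^2, \tag{I}$$
$$\sum_{q_v\le N}\ \sum_{g\in\mathcal C_v}|\mathcal P(g\phi,\psi)|^2\ll d\,Q^n\bigl(1+N^{2n+2}Q^{-1/2}\bigr). \tag{II}$$

*These imply Theorem A.* By the prime ideal theorem, there is an $N_0\geq2$ such that for $N\ge N_0$ there are $\gg N/\log N$ auxiliary places with $q_v\le N$. Take $N=N_0Q^{1/(4n+4)}$ and sum (I) over these places. Then (II) gives $|\mathcal P(\phi,\psi)|^2\ll d\,Q^nN^{-1}\log N$, and $\log N\ll l$.

The new idea is the choice of $\mathcal C_v$ in §2. It comes from subtracting from the simplest Hecke operator its restriction to $M$. This has three consequences.

1. Inequality (I) follows from one identity between sums over lattices.
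2. The set $\mathcal C_v$ avoids $M_vK_v$, so the diagonal term has no cross terms between different places. Inequality (II) therefore holds with absolute values inside the integrals, and its proof uses no Hecke theory.
3. The set $\mathcal C_v$ has only $O(q_v^{2n})$ elements, which gives the better exponent.

Theorem A thus needs none of the results of Labesse, Caraiani, Blomer–Maga or Macdonald. Beyond linear algebra and Schur orthogonality, it uses the prime ideal theorem, compactness of the adelic quotients, and uniqueness of spherical vectors. At $w$, one cyclic vector replaces the explicit classification of compatible types in [Ma, §2].

Several ideas are borrowed. The test vectors, and the reduction of transversality to a quadratic congruence, are Marshall's. Averaging over the centre of $H$ is Nelson's idea [Ne]. The role of cyclic vectors comes from [NV] and [HN]. Lemma 3 combines these ideas in one direct computation. Amplifying with a Hecke operator and its product with its adjoint is classical for $\mathrm{GL}_2$, and appears in [HRR] for $\mathrm{GL}_3$. The use of almost disjoint Hecke translates of a tube follows [BL] and [SV].

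## 2. The amplifier: proof of (I)

Fix an auxiliary place $v$, with uniformizer $\varpi$, and put $p=q_v$. We consider $\mathcal O_v$-lattices in $F_v^n\oplus F_ve$. Call a lattice *block* if it is the sum of its intersections with the two summands, and *skew* otherwise. The block lattices form the $M_v$-orbit of $\Lambda_0=\mathcal O_v^{n+1}$, and are closed under sums and intersections.

Every lattice $\Lambda$ contains a largest block lattice $\Lambda^-$, the sum of its two intersections. It lies in a smallest block lattice $\Lambda^+$, the sum of its two projections.

Write $\Lambda<\Lambda'$ if $\Lambda$ is a sublattice of index $p$ in $\Lambda'$. Write $\Lambda\sim\Lambda'$ if $\Lambda\cap\Lambda'$ has index $p$ in both, or equivalently if both have index $p$ in $\Lambda+\Lambda'$.

**Definition.** A skew lattice $\Lambda$ is a *child* of a block lattice $B$, and $B$ is a *parent* of $\Lambda$, if either

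1. $\Lambda<B$, or
2. $\Lambda\sim B$, and the lattices $\Lambda\cap B$ and $\Lambda+B$ are both block or both skew.

This relation is preserved by $M_v$, and it implies $\varpi B\subset\Lambda\subset\varpi^{-1}B$. Choose $\mathcal C_v\subset G_v$ so that $g\mapsto g\Lambda_0$ is a bijection from $\mathcal C_v$ to the children of $\Lambda_0$.

A lattice has $1+p+\dots+p^n$ sublattices of index $p$, and as many superlattices, so $|\mathcal C_v|\ll p^{2n}$. The children of $\Lambda_0$ of type 1 are the kernels of the linear forms $(a_1,\dots,a_n,1)$ modulo $\varpi$ with $(a_1,\dots,a_n)\not\equiv0$. Their number is
$$D=p^n-1 .$$

**Lemma 1.** *A skew lattice has at most nine parents.*

*Proof.* Let $A$ be skew and $B$ block. If $A<B$ then $B=A^+$, and if $B<A$ then $B=A^-$. It follows that every parent $B$ of $\Lambda$ satisfies $\Lambda^-\subset B\subset\Lambda^+$:

- In type 1, $B=\Lambda^+$.
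- In type 2 with both lattices block, $\Lambda\cap B=\Lambda^-$ and $\Lambda+B=\Lambda^+$.
- In type 2 with both lattices skew, $B=(\Lambda\cap B)^+\subset\Lambda^+$ and $B=(\Lambda+B)^-\supset\Lambda^-$.

If a parent $B$ exists, we also have $\varpi^2\Lambda^+\subset\varpi B\subset\Lambda^-$.

Each of the two projections maps $\Lambda/\Lambda^-$ isomorphically onto the corresponding summand of $\Lambda^+/\Lambda^-$. The summand coming from $F_ve$ is cyclic. Hence both summands are cyclic and killed by $\varpi^2$. Each has at most three submodules, which leaves at most nine choices for $B$. ∎

*Proof of (I).* Extend $\psi$ to $[M]=[H]\times[Z]$ by the central character of $\pi$. For $\Lambda=g\Lambda_0$, let $\phi_\Lambda$ be the restriction of $g\phi$ to $[M]$. Then $\mathcal P(g\phi,\psi)=\langle\phi_\Lambda,\psi\rangle$ in $L^2([M])$, and $m\phi_\Lambda=\phi_{m\Lambda}$ for $m\in M_v$.

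The spherical vector in $\pi_v$ is unique up to scaling, so $\phi$ is a Hecke eigenfunction at $v$. Summation over sublattices is adjoint to summation over superlattices. So there is $\lambda\in\mathbb C$ such that, for every lattice $A$,
$$\sum_{\Lambda<A}\phi_\Lambda=\lambda\phi_A,\qquad \sum_{\Lambda>A}\phi_\Lambda=\bar\lambda\phi_A .$$

Let $T$ be the Hecke operator of $M_v$ that sums the translates by those $m\in M_v/(M_v\cap K_v)$ with $m\Lambda_0<\Lambda_0$. Its adjoint $T^*$ is the sum over $m\Lambda_0>\Lambda_0$. Since $\psi$ is spherical at $v$ in an irreducible representation of $M(\mathbb A)$, we have $T\psi=\nu\psi$ and $T^*\psi=\bar\nu\psi$ for some $\nu\in\mathbb C$. We need no bound for $\lambda$ or $\nu$.

Let $\Phi_1$ be the sum of $\phi_\Lambda$ over the children of $\Lambda_0$ of type 1. Then
$$(\lambda-T)\phi_{\Lambda_0}=\Phi_1, \tag{2.1}$$
and
$$(\bar\lambda-T^*)\Phi_1=\sum_{\substack{A<\Lambda_0\\ A\text{ skew}}}\ \sum_{\Lambda>A}\phi_\Lambda\ -\sum_{\substack{B>\Lambda_0\\ B\text{ block}}}\ \sum_{\substack{\Lambda<B\\ \Lambda\text{ skew}}}\phi_\Lambda .$$
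The lattice $\Lambda=\Lambda_0$ occurs $D$ times in the first double sum and never in the second. Any other $\Lambda$ that occurs satisfies $\Lambda\sim\Lambda_0$, with $A=\Lambda\cap\Lambda_0$ in the first sum and $B=\Lambda+\Lambda_0$ in the second. Such a $\Lambda$ is skew, since in the first sum $A$ would otherwise be block. The total coefficient of a skew lattice $\Lambda\sim\Lambda_0$ is therefore
$$\mathbf 1(\Lambda\cap\Lambda_0\text{ is skew})-\mathbf 1(\Lambda+\Lambda_0\text{ is block}).$$
This is $\pm1$ for children of type 2, and $0$ otherwise. Thus
$$(\bar\lambda-T^*)\Phi_1=D\phi_{\Lambda_0}+\Phi_2, \tag{2.2}$$
where $\Phi_2$ is a sum of $\pm\phi_\Lambda$ over the $O(D^2)$ children of type 2.

Put $\kappa=\lambda-\nu$, and pair (2.1) and (2.2) with $\psi$. This gives
$$\langle\Phi_1,\psi\rangle=\kappa\,\mathcal P(\phi,\psi),\qquad \langle\Phi_2,\psi\rangle=(|\kappa|^2-D)\,\mathcal P(\phi,\psi).$$
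If $|\kappa|^2\ge D/2$, then $|\mathcal P(\phi,\psi)|^2\le 2D^{-1}|\langle\Phi_1,\psi\rangle|^2$. Otherwise $|\mathcal P(\phi,\psi)|^2\le4D^{-2}|\langle\Phi_2,\psi\rangle|^2$. Since $\Phi_1$ has $D$ terms and $\Phi_2$ has $O(D^2)$ terms, Cauchy–Schwarz gives (I) in both cases, with an absolute constant. ∎

## 3. A tube at the place $w$

### 3.1. The tube

Fix an additive character $\theta$ of $F_w$ that is trivial on $\mathfrak p^{2l}$ but not on $\mathfrak p^{2l-1}$. For $\tau\in\mathrm{Mat}_{n+1}(\mathcal O)$, the formula $\theta_\tau(1+X)=\theta(\operatorname{tr}\tau X)$ defines a character of $K(l)$, which determines $\tau$ modulo $\mathfrak p^l$. Its restriction to $K_H(l)$ is the analogous character $\theta_{\tau_H}$, where $\tau_H$ is the upper left $n\times n$ block of $\tau$.

Choose $\alpha_i,\beta_j\in\mathcal O$ with $\chi_i(1+x)=\theta(\alpha_ix)$ and $\eta_j(1+x)=\theta(\beta_jx)$ for $x\in\mathfrak p^l$. By (C2), these $2n+1$ elements are distinct modulo $\mathfrak p$. Put $\alpha=\operatorname{diag}(\alpha_i)$ and $\beta=\operatorname{diag}(\beta_j)$. Standard vectors transform by $\theta_\alpha$ under $K(l)$, and by $\theta_\beta$ under $K_H(l)$, respectively.

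Write $\phi_w=k\xi$ and $\psi_w=k'\xi'$ with $\xi,\xi'$ standard, and put $\tau=k\alpha k^{-1}$. Then $K(l)$ acts on $\phi_w$ by $\theta_\tau$, and compatibility means that
$$\tau_H\equiv k'\beta k'^{-1}\pmod{\mathfrak p^l}. \tag{3.1}$$
In particular, $\tau$ and $\tau_H$ have no common eigenvalue modulo $\mathfrak p$. Define a subgroup $J$ and a subset $Y$ of $K(1)$ by
$$J=(1+\mathfrak p\,\mathcal O[\tau])\,K(l),\qquad Y=K_H(1)\,J .$$
We call $Y$ the tube. Since $J\subset kK_{\rm diag}k^{-1}$, the function $|\phi|$ is right $J$-invariant. The function $|\psi|$ is invariant under $K_H(l)$ and under the centre of $H_w$.

**Lemma 2.** *The vectors $e,\tau e,\dots,\tau^ne$ form a basis of $\mathcal O^{n+1}$, and $e^*,e^*\tau,\dots,e^*\tau^n$ form a basis of its dual. Moreover, $J\cap H_w=K_H(l)$ and $\operatorname{vol}(Y)=(q/Q)^n$.*

*Proof.* The first assertion can be checked over the residue field. There the common kernel of $e^*,\dots,e^*\tau^n$ is $\tau$-invariant, by Cayley–Hamilton. It lies in $\ker e^*$, so $\tau$ and $\tau_H$ agree on it. As they have no common eigenvalue, it is zero. Transposing gives the statement for $e$.

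So $X\mapsto Xe$ is an isomorphism $\mathcal O[\tau]\to\mathcal O^{n+1}$. Hence $J/K(l)$ acts simply transitively on $e+(\mathfrak p/\mathfrak p^l)^{n+1}$. As $H_w$ fixes $e$, this gives $J\cap H_w=K_H(l)$. It follows that $Y$ consists of $(Q/q)^{n^2+n+1}$ of the $(Q/q)^{(n+1)^2}$ cosets of $K(l)$ in $K(1)$. ∎

### 3.2. Transversality

We measure the distance from $M$ by one polynomial. For $g\in G$, let $t(g)$ be the coefficient of $e$ in $ge$. Then $t(g^{-1})=\overline{t(g)}$, so
$$\Delta(g)=1-t(g)\,t(g^{-1})$$
is a regular function on $G$ defined over $F$. It is invariant under inversion and under conjugation by $H$. At split places, $\Delta(g)=1-(e^*ge)(e^*g^{-1}e)$.

For $\gamma\in G(F)$ we have $\Delta(\gamma)=\langle c,c\rangle/\langle e,e\rangle$, where $c$ is the $V_H$-component of $\gamma e$. By definiteness,
$$\Delta(\gamma)=0\iff\gamma\in M(F). \tag{3.2}$$

For $z\in1+\mathfrak p$, put $\underline z=\operatorname{diag}(z,\dots,z,1)$. This element is central in $H_w$.

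**Lemma 3.** *Let $b\in K(1)$ with $\Delta(b)\ne0$, and let $y\in Y$. Then*
$$\operatorname{vol}\{z\in1+\mathfrak p:\ b\underline zy\in Y\}\ll Q^{-1/2}|\Delta(b)|_w^{-1/4}.$$

*Proof.* Let $X\in\mathcal O[\tau]$. The group $J$ commutes with $X$ modulo $\mathfrak p^l$, and $H_w$ fixes $e$ and $e^*$. Therefore
$$e^*gXg^{-1}e\equiv e^*Xe\pmod{\mathfrak p^l}\qquad\text{for all } g\in Y. \tag{3.3}$$

Since $YJ=Y$, we may assume $y\in K_H(1)$, so that $y$ commutes with $\underline z$. Write
$$e^*by=r+se^*,\qquad (by)^{-1}e=c+te,$$
where the row $r$ and the column $c$ have last entry zero. Here $s=e^*be$ and $t=e^*b^{-1}e$ are units. Multiplying the two equations gives $rc=1-st=\Delta(b)$.

If $g=b\underline zy=by\underline z$ lies in $Y$, then (3.3) reads $(zr+se^*)X(z^{-1}c+te)\equiv e^*Xe$. That is,
$$t\,(rXe)\,z+a+s\,(e^*Xc)\,z^{-1}\equiv0\pmod{\mathfrak p^l}, \tag{3.4}$$
with $a$ independent of $z$.

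Since $rc=\Delta(b)$, either $r$ or $c$ has an entry of absolute value at least $|\Delta(b)|^{1/2}$. Suppose that $r$ does. By Lemma 2 we can choose $X$ so that $rXe$ is this entry. Multiply (3.4) by $z$ and factor the quadratic over $\overline{F}_w$. We get
$$|z-z_1|\,|z-z_2|\le Q^{-1}|\Delta(b)|^{-1/2},$$
with $z_1,z_2$ independent of $z$. So $z$ lies in one of two sets of diameter at most $Q^{-1/2}|\Delta(b)|^{-1/4}$, which gives the bound. If instead $c$ has the large entry, argue in the same way with $e^*Xc$ and $z^{-1}$. ∎

## 4. Almost orthogonality: proof of (II)

Let $\mathcal C$ be the union of the sets $\mathcal C_v$ with $q_v\le N$, viewed in $G(\mathbb A)$. Then $|\mathcal C|\ll N^{2n+1}$. Put $R=1+N^{2n+2}Q^{-1/2}$.

**Step 1: reduction to positive functions.** Put
$$u=|\psi|,\qquad f(y)=\Bigl(\int_{G_\infty}|\phi(yk)|^2\,dk\Bigr)^{1/2}.$$
Then $\|f\|_2=1$, and $f$ is right invariant under $K^wJ$. For fixed $y$, the function $k\mapsto\phi(yk)$ on $G_\infty$ has the form $\langle k\phi_\infty,\xi_y\rangle$ with $\xi_y\in\pi_\infty$. Schur orthogonality therefore gives $|\phi|\le d^{1/2}f$.

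It suffices to prove, uniformly in $x\in H(\mathbb A)$, that
$$\sum_{g\in\mathcal C}\Bigl(\int_{K_H(1)}f(xhg)\,u(xh)\,dh\Bigr)^2\ll R\,Q^n\int_{K_H(1)}u(xh)^2\,dh. \tag{4.1}$$
Indeed, integrating over $x\in[H]$ and applying Cauchy–Schwarz gives $\sum_g\mathcal P(gf,u)^2\ll RQ^n$, and $|\mathcal P(g\phi,\psi)|^2\le d\,\mathcal P(gf,u)^2$.

**Step 2: a Gram matrix.** Fix $x$, and put $\Gamma=x^{-1}G(F)x$. Define a function $U$ on $G(\mathbb A)$, supported on $YK^w$, by
$$U(hjk)=u(xh)\qquad(h\in K_H(1),\ j\in J,\ k\in K^w).$$
This is well defined because $J\cap H_w=K_H(l)$. It satisfies $U(\underline zy)=U(y)$ for $z\in1+\mathfrak p$.

On $\Gamma\backslash G(\mathbb A)$ consider the functions $f_x(y)=f(xy)$ and $\Theta_g(y)=\sum_{\gamma\in\Gamma}U(g^{-1}\gamma y)$, for $g\in\mathcal C$. The elements of $\mathcal C$ are trivial at $w$, so unfolding gives
$$\langle f_x,\Theta_g\rangle=\operatorname{vol}(Y)\int_{K_H(1)}f(xhg)\,u(xh)\,dh .$$
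We also have
$$\|U\|^2=\operatorname{vol}(Y)\int_{K_H(1)}u(xh)^2\,dh .$$

Since $\|f_x\|=1$, the sum $\sum_g|\langle f_x,\Theta_g\rangle|^2$ is at most the largest eigenvalue of the Gram matrix of the $\Theta_g$. This matrix has nonnegative entries, so that eigenvalue is at most the largest row sum. As $\operatorname{vol}(Y)\ge Q^{-n}$, the bound (4.1) will follow from
$$\sum_{g'\in\mathcal C}\langle\Theta_g,\Theta_{g'}\rangle\ll R\,\|U\|^2\qquad\text{for each } g\in\mathcal C. \tag{4.2}$$

Unfolding again, the left side of (4.2) equals
$$\sum_{g'\in\mathcal C}\ \sum_{\gamma\in\Gamma\cap g'K^wK(1)g^{-1}}I(\gamma_w),\qquad\text{where}\quad I(b)=\int_{K(1)}U(y)\,U(by)\,dy .$$
To count terms we use that, uniformly in $a,a'\in G(\mathbb A)$,
$$|G(F)\cap aKa'|\ll1. \tag{4.3}$$
Indeed, this set is empty or a coset of the finite group $G(F)\cap aKa^{-1}$. The order of that group depends only on the class of $a$ in the finite set $G(F)\backslash G(\mathbb A)/K$. By conjugation, (4.3) also holds for $\Gamma$, uniformly in $x$.

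For $\gamma\in\Gamma$ we have $\Delta(\gamma)=\Delta(x\gamma x^{-1})\in F$. We split the sum according to whether this number vanishes.

**Step 3: the terms with $\Delta(\gamma)=0$.** Here $\gamma\in M(\mathbb A)$ by (3.2), and $\gamma gK=g'K$. Let $v$ be the place with $g\in\mathcal C_v$. The lattice $g'_v\Lambda_0=\gamma_vg\Lambda_0$ is skew, so $g'$ lies in the same set $\mathcal C_v$. Hence $\gamma_{v'}\in K_{v'}$ for all $v'\ne v$. Moreover, $\gamma_v^{-1}\Lambda_0$ is a parent of $\gamma_v^{-1}g'\Lambda_0=g\Lambda_0$.

By Lemma 1, there are at most nine possibilities for the coset $\gamma^{-1}K$. By (4.3), there are $O(1)$ possibilities for $\gamma$, and each determines $g'$. Since $I(\gamma_w)\le\|U\|^2$, these terms contribute $O(\|U\|^2)$.

**Step 4: the terms with $\Delta(\gamma)\neq0$.** At an auxiliary place $v$, let $\|a\|$ be the largest absolute value of an entry of $a\in G_v$. Then $|\Delta(a)|_v\le\|a\|\,\|a^{-1}\|$. The right side is submultiplicative, equals $1$ on $K_v$, and is at most $q_v^2$ on $\mathcal C_v$ and $\mathcal C_v^{-1}$.

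Since $\gamma\in g'Kg^{-1}$, the one or two places of $g$ and $g'$ contribute at most $N^4$ to $\prod_{v\ne w}|\Delta(\gamma)|_v$. The remaining places together contribute $O(1)$, because $\Delta(K)$ is a compact subset of $\mathbb A$. The product formula gives
$$|\Delta(\gamma)|_w\gg N^{-4}.$$

Put $b=\gamma_w\in K(1)$. We have $2U(y)U(by)\le U(y)^2\mathbf 1_Y(by)+U(by)^2\mathbf 1_Y(y)$, and so
$$I(b)\le\frac12\int_YU(y)^2\bigl(\mathbf 1_Y(by)+\mathbf 1_Y(b^{-1}y)\bigr)\,dy .$$
Replace $y$ by $\underline zy$, which changes neither $Y$ nor $U(y)$, and average over $z\in1+\mathfrak p$. Lemma 3, applied to $b$ and $b^{-1}$, gives
$$I(b)\ll NQ^{-1/2}\|U\|^2 .$$
By (4.3) there are $O(|\mathcal C|)=O(N^{2n+1})$ terms. They contribute $O(N^{2n+2}Q^{-1/2}\|U\|^2)$.

Steps 3 and 4 prove (4.2). This completes the proof of (II), and of Theorem A. ∎

## 5. Proof of Theorem B

For unit vectors $\phi_v\in\pi_v$ and $\psi_v\in\pi_{H,v}$, and a fixed Haar measure on $H_v$, put
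$$\mathcal I_v=\int_{H_v}\langle h\phi_v,\phi_v\rangle\,\overline{\langle h\psi_v,\psi_v\rangle}\,dh .$$
The next lemma is known (see [Ma, §§2 and 7]). Lemma 2 gives a quick proof.

**Lemma 4.** *Compatible microlocal lifts exist. If they have norm one, then $\mathcal I_w=\operatorname{vol}K_H(l)\asymp Q^{-n^2}$.*

*Proof.* Realize $\pi_w$ as a space of functions on $K_w$. Define $\xi(bk)=\prod_i\chi_i(b_{ii})\cdot\tilde\chi(k)$ for upper triangular $b\in K_w$ and $k\in K_{\rm diag}$, and put $\xi=0$ elsewhere. The two characters agree on the intersection of the two groups, so $\xi$ is well defined, and it is a standard vector. Define $\xi'\in\pi_{H,w}$ in the same way.

Since the $\beta_j$ are distinct modulo $\mathfrak p$, there is a partial fraction expansion
$$\frac{\prod_i(x-\alpha_i)}{\prod_j(x-\beta_j)}=x-a_0-\sum_{j=1}^n\frac{a_j}{x-\beta_j},\qquad a_0,\dots,a_n\in\mathcal O .$$
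Let $\tau$ be the matrix with upper left block $\beta$, last row $(a_1,\dots,a_n,a_0)$, and all other entries of the last column equal to $1$. Its characteristic polynomial is $\prod_i(x-\alpha_i)$. The roots are distinct modulo $\mathfrak p$, so $\tau=k\alpha k^{-1}$ for some $k\in K_w$. By (3.1), the vectors $k\xi$ and $\xi'$ are compatible.

Now take any compatible pair of unit vectors, with $\tau$ as in §3.1. Suppose that $h\in H_w$ and $\langle h\phi_w,\phi_w\rangle\ne0$. Put $\mathfrak a=\mathfrak p^l\,\mathrm{Mat}_{n+1}(\mathcal O)$. This lattice is its own annihilator for the pairing $\theta(\operatorname{tr}XX')$.

For $X\in\mathfrak a\cap h\mathfrak ah^{-1}$, the element $1+X$ acts on $\phi_w$ by $\theta(\operatorname{tr}\tau X)$, and on $h\phi_w$ by $\theta(\operatorname{tr}h\tau h^{-1}X)$. These values agree, since the two vectors are not orthogonal. Hence $h\tau h^{-1}-\tau\in\mathfrak a+h\mathfrak ah^{-1}$. In other words, $h\tau_1h^{-1}=\tau_2$ for some $\tau_1,\tau_2\equiv\tau\pmod{\mathfrak p^l}$.

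As $he=e$, we get $h\tau_1^ie=\tau_2^ie$ for $0\le i\le n$. By Lemma 2, $h$ takes a basis of $\mathcal O^{n+1}$ to a basis congruent to it modulo $\mathfrak p^l$. So $h\in K_H(l)$. On $K_H(l)$ the integrand of $\mathcal I_w$ equals $1$, by compatibility. ∎

To pass from periods to $L$-values we quote three standard facts, the same three that Marshall uses for this step. Assume (C1)–(C5), and put $S'=S\cup\{w\}$. A superscript $S'$ means that the Euler factors at $S'$ are omitted.

**(a) The Ichino–Ikeda formula** [BPCZ, Theorem 1.1.6.1]. For factorizable unit vectors that are spherical outside $S'$,
$$|\mathcal P(\phi,\psi)|^2\asymp\frac{L^{S'}(\frac12,\Pi\times\Pi_H^\vee)}{L^{S'}(1,\pi,\mathrm{Ad})\,L^{S'}(1,\pi_H,\mathrm{Ad})}\prod_{v\in S'}\mathcal I_v .$$
We take this theorem in the setting of [BPCZ, §1.1], which rests on the work of Mok and Kaletha–Mínguez–Shin–White. There $\Pi$ and $\Pi_H$ are the local base changes of $\pi$ and $\pi_H$ at every place. They are thus tempered, and the omitted Euler factors are $\asymp1$.

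**(b) Test vectors of bounded level** [Ne, Lemma 5.2]. Let $v\in S$ be finite. There are $c>0$ and an open subgroup $K'_v\subset K_v$, depending only on the fixed data, with the following property. Every tempered pair $(\pi_v,\pi_{H,v})$ satisfying (C1) and (C5) at $v$ has unit vectors, fixed by $K_v'$ and $K'_v\cap H_v$ respectively, with $\mathcal I_v\ge c$.

**(c) The convexity bound at $s=1$** (see [Ne, proof of Corollary 1.2]). Both adjoint $L$-values in (a) are $O_\varepsilon(Q^\varepsilon)$. This is the Phragmén–Lindelöf bound for a tempered Euler product of conductor $Q^{O(1)}$.

We now choose the vectors. Take spherical vectors outside $S'$, those of (b) at the finite places in $S$, and those of Lemma 4 at $w$. At infinity, (C5) lets us embed $\pi_{H,\infty}$ in $\pi_\infty$. Take $\phi_\infty=\psi_\infty$ to be a unit vector in the image. Schur orthogonality and (C3) give $\mathcal I_\infty\asymp1/\dim\pi_{H,\infty}\gg1$. Altogether, $\prod_{v\in S'}\mathcal I_v\gg Q^{-n^2}$.

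Apply Theorem A with $K_v'$ in place of $K_v$ at the finite places in $S$. By (C3) we have $d\ll1$. Together with (a) and (c), this gives
$$|L(\tfrac12,\Pi\times\Pi_H^\vee)|\ll_\varepsilon Q^{n^2+\varepsilon}\,|\mathcal P(\phi,\psi)|^2\ll_\varepsilon Q^{\,n(n+1)-\frac1{4(n+1)}+2\varepsilon}.$$
This is the first inequality of Theorem B.

By (C2), each of the two places of $E$ above $w$ contributes $\prod_{i,j}C(\chi_i\eta_j^{-1})=Q^{2n(n+1)}$ to the conductor. Hence $C(\Pi\times\Pi_H^\vee)\gg Q^{4n(n+1)}$, which gives the second inequality. ∎

## References

[BL] J. Bourgain and E. Lindenstrauss, *Entropy of quantum limits*, Comm. Math. Phys. 233 (2003).

[BPCZ] R. Beuzart-Plessis, P.-H. Chaudouard and M. Zydor, *The global Gan–Gross–Prasad conjecture for unitary groups: the endoscopic case*, Publ. Math. IHÉS 135 (2022); arXiv:2007.05601.

[HN] Y. Hu and P. D. Nelson, *Subconvex bounds for $U_{n+1}\times U_n$ in horizontal aspects*, arXiv:2309.06314.

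[HRR] R. Holowinsky, G. Ricotta and E. Royer, *The amplification method in the GL(3) Hecke algebra*, arXiv:1412.5022.

[IS] H. Iwaniec and P. Sarnak, *$L^\infty$ norms of eigenfunctions of arithmetic surfaces*, Ann. of Math. 141 (1995).

[Ma] S. Marshall, *Subconvexity for $L$-functions on $\mathrm U(n)\times\mathrm U(n+1)$ in the depth aspect*, arXiv:2309.16667.

[Ne] P. D. Nelson, *Spectral aspect subconvex bounds for $\mathrm U_{n+1}\times\mathrm U_n$*, Invent. Math. 232 (2023); arXiv:2012.02187.

[NV] P. D. Nelson and A. Venkatesh, *The orbit method and analysis of automorphic forms*, Acta Math. 226 (2021).

[SV] L. Silberman and A. Venkatesh, *Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions on division algebras*, arXiv:1606.02267.
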